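\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}

\begin{document}

\title{\textbf{Regulating Oligopolistic Competition: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zentefis (2023) show that price competition, lump-sum transfers and yardstick price caps suffice to regulate an oligopoly with privately known costs. This paper gives a short, self-contained proof that requires neither densities nor regularity. It rests on one identity for welfare, valid in every equilibrium of every mechanism. The same argument covers all Pareto efficient mechanisms once negative prices are allowed, and an example shows that such prices can be needed.
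\end{abstract}

\noindent\textbf{JEL classification:} D40, D82, L5\\
\textbf{Keywords:} regulation, price caps, mechanism design

\section{Introduction}

\citet{YZ} carry the regulation problem of \citet{BM} from a monopoly to an oligopoly. Each firm knows its own cost, consumers choose among differentiated goods, and the regulator may impose any game on the firms. Their main theorem says that little of this freedom is needed. It is enough to let firms post prices, charge each a lump sum that depends on its own price, and exclude any firm whose price exceeds a cap set by its rivals' prices. They call such a policy a PRYCE CAP mechanism.\footnote{References to their results follow the arXiv version of February 2023.}

This paper gives a shorter proof of that theorem. The original proof, the only one I know of, passes to direct mechanisms and builds virtual costs with the generalized convexification theory of \citet{MS}. It solves a relaxed problem and verifies that the solution is feasible and optimal. It then converts the solution into a pricing game by inverting the virtual costs, and treats prices on and off the equilibrium path separately. The proof below compares the given equilibrium with the pricing game directly. It consists of two elementary lemmas and a subtraction, and it imports no result from mechanism design.

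The idea is that, in any equilibrium, a firm behaves as if it faced a separate take-it-or-leave-it offer for each unit it expects to supply. Whether or not types have a density, the planner's cost of one offer is a continuous function of the probability that the offer is accepted. Take the firm's price to be the slope of the convex hull of this function. Adding up the offers shows that welfare equals the surplus at these prices, less a loss from offers that lie above the hull, less a term fixed by the profits of the highest-cost types. Price competition with caps maximizes the surplus state by state and incurs no loss, so an efficient mechanism must do the same. A single formula for the lump sums deters all deviations at once.

The theorem, the rule for admitting firms, and the use of ironed virtual costs as prices are due to Yang and Zentefis. The envelope argument and ironing by a convex hull are due to \citet{My}. Reading a mechanism as a mixture of posted offers follows \citet{BR} and \citet{AFHH}, and \citet{BH} use convexified cost curves in procurement. The formula for the lump sums is a convex conjugate, in the spirit of \citet{Ro}. What I add is a way of combining these ideas that makes the intermediate constructions of the original proof unnecessary, together with the results of Sections \ref{sec:example} and \ref{sec:extensions} on the scope of the statement.

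Section \ref{sec:model} sets out the model. Section \ref{sec:result} contains the theorem and Section \ref{sec:proof} its proof. Section \ref{sec:example} examines ties, Section \ref{sec:extensions} treats Pareto efficiency, and Section \ref{sec:conclusion} closes the paper. The two lemmas are proved in the Appendix.

\section{Model}\label{sec:model}

\subsection{Primitives}

The model is that of \citet{YZ}. Firm $i\in\{1,\dots,N\}$ privately knows its type $\theta_i$. Types are independent, and the distribution $G_i$ of $\theta_i$ has support $\Theta_i=[\tl_i,\tu_i]\subset\R_+$. Atoms are allowed. A unit mass of consumers with unit demand have values $v\in\R_+^N$ with distribution $F$. Values have finite means, so that surplus is finite.

An \emph{allocation} $a=(r,\mu)$ specifies entry probabilities $r_i\in[0,1]$ and shares $\mu_i(v)\ge0$ with $\sum_i\mu_i(v)\le1$. Given known constants $\kappa_i\ge0$, put
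\[
m_i(a)=r_i\int\mu_i\,dF,\qquad q_i(a)=m_i(a)+r_i\kappa_i,\qquad u(a)=\sum_i r_i\int v_i\mu_i\,dF .
\]
Firm $i$ sells $m_i$ and incurs the cost $\theta_iq_i$. Consumers obtain the gross value $u$.

\subsection{Indirect Mechanisms}

An \emph{indirect mechanism} gives each firm an arbitrary set of strategies, and maps strategy profiles measurably to an allocation and revenues $t_1,\dots,t_N$. Each firm can opt out, in which case it does not enter and receives nothing. Firm $i$ earns $t_i-\theta_iq_i$.

By an \emph{equilibrium} I mean a mechanism together with one of its Bayes--Nash equilibria, possibly mixed, with integrable payoffs. For an equilibrium, write
\[
Q_i(\theta_i)=\E[q_i\mid\theta_i],\qquad \Pi_i(\theta_i)=\E[t_i-\theta_iq_i\mid\theta_i],\qquad \Sigma=\E\Big[u-\sum_it_i\Big]
\]
for interim quantity, interim profit and consumer surplus.

\subsection{Defining Efficiency}

\emph{Weights} are finite measures $\Lambda_i$ on $\Theta_i$, identified with their distribution functions. They define welfare
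\[
W=\Sigma+\sum_i\int\Pi_i\,d\Lambda_i .
\]

\begin{defi}\label{def:eff}
An equilibrium is \emph{efficient} if it maximizes $W$ over all equilibria of all indirect mechanisms, for some weights with $\Lambda_i(\theta_i)\le G_i(\theta_i)$ for all $i$ and $\theta_i$.
\end{defi}

This is the criterion under which Yang and Zentefis prove their theorem. They start from Pareto efficiency and pass to Definition \ref{def:eff} through their Lemma 1, which they state without proof. I do not use that lemma. Section \ref{sec:extensions} treats Pareto efficiency directly and shows that the two criteria differ.

\section{Efficiency of PRYCE CAP Mechanisms}\label{sec:result}

\begin{defi}\label{def:pc}
A \emph{PRYCE CAP mechanism} has the following form.
\begin{enumerate}
\item Each firm opts out or posts a price $s_i\in[0,\infty]$. A firm posting $\infty$ does not enter.\footnote{Set $\infty\cdot0=0$. In the equilibrium constructed below, only the highest-cost type can post $\infty$, and only if that type has probability zero.}
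\item There are caps $\bar p_i(s_{-i})$ such that $r_i=1$ if $s_i<\bar p_i(s_{-i})$ and $r_i=0$ if $s_i>\bar p_i(s_{-i})$. At equality, a tie-breaking rule admits or excludes the firm.
\item Each consumer takes a best option among buying nothing and buying from an admitted firm at its price.
\item Revenue is $t_i=s_im_i-\tau_i(s_i)$, where the lump sum $\tau_i$ depends on the firm's own price alone.
\end{enumerate}
\end{defi}

Yang and Zentefis write the cap with a weak inequality for every firm. Their construction, however, chooses among tied sets of entrants and so needs the convention in item 2. Example \ref{ex:tie} shows that no proof can do without it.

As in their proof, equivalence means having the same outcome almost surely, up to tie-breaking that does not affect welfare. To make this precise, let
\[
\Phi(s)=\max_a\,\{u(a)-s\cdot q(a)\}
\]
be the largest surplus at prices $s$, with $r_i=0$ imposed when $s_i=\infty$. Two maximizers differ only in how they break ties between sets of entrants or between a consumer's options.\footnote{Draw entrants independently with probabilities $r_i$. The surplus of $(r,\mu)$ is the average of the resulting surpluses. So, for a maximizer, every set that can be drawn is a best set of entrants, and almost every consumer receives a best option within it.}

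\begin{thm}[Yang and Zentefis]\label{thm}
Each efficient equilibrium has an equivalent PRYCE CAP mechanism. That is, some PRYCE CAP mechanism has a pure equilibrium $p(\theta)=(p_i(\theta_i))_i$ with the following properties.
\begin{enumerate}
\item[(a)] The two equilibria give the same welfare $W$.
\item[(b)] Almost surely, the allocations of both attain $\Phi(p(\theta))$, and hence agree up to ties.
\item[(c)] If the ties leave every $Q_i$ almost surely unchanged, then the two equilibria give the same profit to every type of every firm and the same surplus to consumers.
\end{enumerate}
\end{thm}

\section{Proof of Theorem 1}\label{sec:proof}

Fix the weights. Prices are defined one firm at a time, so I drop the index $i$ for the moment.

The quantile function $c(x)=\min\{\theta\in\Theta:G(\theta)\ge x\}$ is continuous, because $G$ has full support. A \emph{lower set} is a set of types $L=[\tl,\theta)$ or $L=[\tl,\theta]$ with $\theta\in\Theta$. If it has probability $x$, its right endpoint is $c(x)$. These probabilities form a compact set $X$, namely $[0,1]$ with the open jumps of $G$ removed. If the planner offers $c(x)$ for one unit and the types in $L$ accept, then the expected payment net of weighted profit is
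\[
H(x)=x\,c(x)-\int(c(x)-\theta)^+\,\Lambda(d\theta).
\]

Let $\bar H$ be the lower boundary of the convex hull of the graph of $H$ over $X$. It is convex and continuous, $\bar H(0)=0$, and $\bar H\le H$ on $X$. Because that graph is compact, every $x\in[0,1]$ either lies in $X$ with $\bar H(x)=H(x)$, or is interior to an interval on which $\bar H$ is affine. In particular, $\bar H$ is affine across each jump of $G$.

Define the price $p(\theta)=\bar H'(G(\theta))$, using the left derivative except at $0$. Then $p$ is nondecreasing, and $p(c(z))=\bar H'(z)$ for almost every $z$. Since $c(z)$ has distribution $G$ when $z$ is uniform, $p$ is integrable and
\begin{equation}\label{eq:price}
\E[p\,\one_L]=\bar H(G(L))\quad\text{for every lower set }L.
\end{equation}
Moreover, $\Lambda\le G$ gives $\int(c(x)-\theta)^+d\Lambda\le\int(c(x)-\theta)^+dG\le x\,c(x)$. Thus $\bar H\ge0=\bar H(0)$, and so $p\ge0$.

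The first lemma expresses the welfare of any equilibrium in terms of these prices.

\begin{lem}\label{lem:id}
In any equilibrium, let $b_i=\Pi_i(\tu_i)\ge0$ and $x_i(y)=\Pr(Q_i(\theta_i)>y)$. Then
\begin{gather}
\Pi_i(\theta_i)=b_i+\int_0^\infty\big(c_i(x_i(y))-\theta_i\big)^+dy,\label{eq:profit}\\
W=\E[u-p(\theta)\cdot q]-\sum_iD_i-\sum_i\big(1-\Lambda_i(\tu_i)\big)b_i,\label{eq:id}
\end{gather}
where $D_i=\int_0^\infty(H_i-\bar H_i)(x_i(y))\,dy\ge0$. If $Q_i$ is a function of $p_i$, then $D_i=0$.
\end{lem}

Next, define a pricing game. Treat an opt-out as the price $\infty$ with no payment. Given prices $s$, admit a set $\cE$ of firms with finite prices that maximizes
\[
\Phi_\cE(s)=\int\max_{i\in\cE}(v_i-s_i)^+\,dF-\sum_{i\in\cE}s_i\kappa_i,\qquad\Phi_\emptyset=0,
\]
and let each consumer take a best option. Break ties by fixed orderings of the sets and of the options, and call the resulting allocation $a^*(s)$.

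Let $\hat q_i(s_i)$ and $\hat m_i(s_i)$ be the expectations of $q_i$ and $m_i$ at $a^*(s_i,p_{-i}(\theta_{-i}))$. Given numbers $b_i\ge0$, set $\tau_i(s_i)=s_i\hat m_i(s_i)-T_i(s_i)$, where
\begin{equation}\label{eq:T}
T_i(s_i)=\min_{z\in\Theta_i}\{R_i(z)+z\,\hat q_i(s_i)\},\qquad R_i(z)=b_i+\int_z^{\tu_i}\hat q_i(p_i(w))\,dw .
\end{equation}
Thus $T_i(s_i)$ is the expected revenue from posting $s_i$. It is the largest revenue that gives no type $z$ a profit above $R_i(z)$.

\begin{lem}\label{lem:pc}
This game is a PRYCE CAP mechanism, and $a^*(s)$ attains $\Phi(s)$. The strategies $p_i$ form an equilibrium in which $\Pi_i(\tu_i)=b_i$.
\end{lem}

Now take an efficient equilibrium, with welfare $W$ and top-type profits $b_i$. Form the pricing game with the same $b_i$, and let $W^*$ be its welfare. Its interim quantities $\hat q_i\circ p_i$ are functions of $p_i$, so its terms $D_i$ vanish. Subtracting the two instances of \eqref{eq:id} gives
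\[
W^*-W=\E\big[\Phi(p(\theta))-(u-p(\theta)\cdot q)\big]+\sum_iD_i,
\]
where $u$, $q$ and $D_i$ belong to the given equilibrium. The integrand and every $D_i$ are nonnegative, while efficiency says that $W^*\le W$. Hence $W^*=W$ and the integrand vanishes almost surely. This proves (a) and (b).

If the interim quantities agree almost surely, the two equilibria have the same functions $x_i$. Their profits then agree by \eqref{eq:profit}, and their consumer surpluses agree by (a). This proves (c).\hfill$\square$

\section{An Example and the Role of Ties}\label{sec:example}

\subsection{A Tie at the Cap}

\begin{exa}\label{ex:tie}
Let $N=2$ and $\kappa_1=\kappa_2=1$, and let $v_1=v_2$ be uniform on $[0,1]$. Each type equals $1/10$ with probability $1/2$ and is otherwise uniform on $[0,1/5]$. Take $\Lambda_i=G_i$, so that $W$ is total surplus and $p_i(\theta_i)=\theta_i$. Efficiency requires that, almost surely, exactly one firm enters, that it has the lowest cost, and that it serves the consumers whose value exceeds that cost.

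In a PRYCE CAP mechanism with this outcome, almost every type is sometimes the sole seller and must therefore post its cost. Against a rival posting $1/10$, a firm must be admitted at almost every lower price. So both caps $\bar p_i(1/10)$ are at least $1/10$. If every firm pricing at its cap were admitted, both firms would enter when both types are $1/10$. This event has probability $1/4$, and on it a fixed cost would be wasted.
\end{exa}

\subsection{When Ties Are Immaterial}

Suppose that each price $p_i(\theta_i)$ has an atomless distribution. By independence, a firm then prices exactly at its cap with probability zero. Also, $\Phi$ is convex in $s_i$, and $-q_i(a)$ is a subgradient for every maximizer $a$. Given $s_{-i}$, all maximizers therefore have the same $q_i$, except at countably many values of $s_i$. The hypothesis of part (c) follows, so the two equilibria in Theorem \ref{thm} give exactly the same interim profits and consumer surplus.

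\section{Extensions}\label{sec:extensions}

\subsection{Pareto Efficiency}

Call an equilibrium \emph{Pareto efficient} if no other equilibrium weakly raises $\Sigma$ and every $\Pi_i(\theta_i)$, and raises one of them strictly. The proof of Theorem \ref{thm} used the condition $\Lambda_i\le G_i$ only to show that prices are nonnegative. It therefore extends once supporting weights are found, which takes a standard separation argument.\footnote{See \citet{LP} and \citet{Zh} for welfare weights that support interim efficient mechanisms.}

\begin{prop}\label{prop}
Every Pareto efficient equilibrium maximizes $W$ for some weights with $\Lambda_i(\tu_i)\le1$. The conclusions of Theorem \ref{thm} hold for it if prices and caps may be negative.
\end{prop}

\subsection{The Need for Negative Prices}

The next equilibrium is Pareto efficient and leaves consumers a positive surplus, yet it cannot be reproduced with nonnegative prices. Hence the ``only if'' part of Lemma 1 in \citet{YZ} fails, and their theorem must be read either with Definition \ref{def:eff} or as in Proposition \ref{prop}.

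\begin{exa}\label{ex:neg}
Let $N=2$ and $\kappa_1=\kappa_2=0$. Let $v_1=0$ and $\theta_2=0$, and let $v_2$ and $\theta_1$ be uniform on $[0,1]$. Take $\Lambda_1$ to be a unit mass at $0$, and $\Lambda_2=0$. Then $H_1(x)=x^2-x$, so $p_1=2\theta_1-1$ and $p_2=0$. By \eqref{eq:id}, the pricing game with $b_1=b_2=0$ maximizes $W$. In it, firm 1 serves the consumers with $v_2<1-2\theta_1$, and
\[
\Pi_1(\theta_1)=\big((\tfrac12-\theta_1)^+\big)^2,\qquad\Sigma=W-\Pi_1(0)=\tfrac7{12}-\tfrac14=\tfrac13 .
\]
A dominating equilibrium would also maximize $W$, so it would assign consumers in the same way almost surely. By \eqref{eq:profit}, it would add constants $b_i\ge0$ to profits and subtract $b_1+b_2$ from $\Sigma$. That is not an improvement, so the equilibrium is Pareto efficient.

With nonnegative prices, firm 1 can sell only at $s_1=0$. Dividing consumers as above for $0<\theta_1<1/2$ would then require $s_2=1-2\theta_1$, but firm 2 does not observe $\theta_1$. Payoffs cannot be matched either. Firm 1 can choose between at most two interim quantities, so its interim profit is piecewise affine.
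\end{exa}

\section{Conclusion}\label{sec:conclusion}

The theorem of Yang and Zentefis follows from the identity \eqref{eq:id}, which holds however firms compete. The identity shows that an efficient mechanism must maximize surplus at prices that each depend on one firm's type alone. Consumer choice and yardstick caps carry out this maximization, and the lump sums \eqref{eq:T} lead firms to post those prices.

\appendix
\bigskip
\noindent\textbf{\LARGE Appendix}

\section{Omitted Proofs for Section \ref{sec:proof}}

\subsection{Proof of Lemma \ref{lem:id}}

Fix a firm and drop its index. Opting out shows that $b\ge0$. Types $\theta<\theta'$ can imitate each other, so
\[
(\theta'-\theta)Q(\theta')\le\Pi(\theta)-\Pi(\theta')\le(\theta'-\theta)Q(\theta).
\]
Hence $Q$ is nonincreasing, and summing over fine partitions gives $\Pi(\theta)=b+\int_\theta^{\tu}Q$. Each $L_y=\{Q>y\}$ is a lower set with endpoint $c(x(y))$, and it is empty for $y\ge1+\kappa$. Substituting $Q=\int_0^\infty\one_{L_y}\,dy$ gives \eqref{eq:profit}.

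A lower set $L$ with endpoint $c$ satisfies $\theta\one_L(\theta)+(c-\theta)^+=c\one_L(\theta)$. Therefore $\E[t]=\E[\theta Q+\Pi]=b+\int_0^\infty x(y)c(x(y))\,dy$. By Fubini's theorem, \eqref{eq:profit} and \eqref{eq:price},
\[
\E[t]-\int\Pi\,d\Lambda=\big(1-\Lambda(\tu)\big)b+\int_0^\infty H(x(y))\,dy,\qquad
\E[pq]=\E[pQ]=\int_0^\infty\bar H(x(y))\,dy .
\]
Subtracting, and summing over firms, gives \eqref{eq:id}. Since $x(y)\in X$, we have $D\ge0$.

If $D>0$, then $\bar H<H$ at some $x(y)$, so $\bar H$ has constant slope around $x(y)$. Choose nearby points $z<x(y)<z'$ at which $p\circ c=\bar H'$. The types $c(z)\in L_y$ and $c(z')\notin L_y$ have the same price and different values of $Q$. So $Q$ is not a function of $p$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:pc}}

For fixed $\mu$, the surplus $u-s\cdot q$ is affine in $r$, so deterministic entry suffices to maximize it. With entrants $\cE$, consumer choice yields the largest possible surplus, which is $\Phi_\cE(s)$. Thus $a^*(s)$ attains $\Phi(s)$.

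Lowering $s_i$ weakly raises $\Phi_\cE$ when $i\in\cE$ and leaves it unchanged otherwise. A chosen set that contains $i$ therefore continues to beat every set without $i$, ties included. So a firm admitted at one price is admitted at all lower prices. Its cap is the supremum of the prices at which it is admitted, or the lowest price if there are none.

Fix $s_{-i}$, and let $a$ and $a'$ be the allocations chosen at finite prices $s_i<s_i'$. Adding their optimality inequalities gives $(s_i'-s_i)(q_i(a)-q_i(a'))\ge0$. Together with $\hat q_i(\infty)=0$, this shows that $\hat q_i$ is nonincreasing, and hence so is $\hat q_i\circ p_i$.

Type $\theta_i$ earns $T_i(s_i)-\theta_i\hat q_i(s_i)$ by posting $s_i$. Taking $z=\theta_i$ in \eqref{eq:T} bounds this by $R_i(\theta_i)$, for every $s_i$. The bound is attained at $s_i=p_i(\theta_i)$, because for all $z\in\Theta_i$,
\[
R_i(z)-R_i(\theta_i)+(z-\theta_i)\,\hat q_i(p_i(\theta_i))=\int_{\theta_i}^z\big[\hat q_i(p_i(\theta_i))-\hat q_i(p_i(w))\big]\,dw\ge0 .
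\]
Opting out yields $0\le R_i(\theta_i)$. So $p_i$ is a best response, and $\Pi_i=R_i$.\hfill$\square$

\section{Omitted Proof for Section \ref{sec:extensions}}

\subsection{Proof of Proposition \ref{prop}}

Profits are continuous by \eqref{eq:profit}. The equilibrium payoff profiles $(\Sigma,\Pi_1,\dots,\Pi_N)$ therefore form a subset $K$ of $\R\times\prod_iC(\Theta_i)$, with the supremum norm.

The set $K$ is convex. Given two equilibria and $\alpha\in[0,1]$, let each firm submit a strategy for each mechanism. If $N=1$, average the two values of $(r,r\mu,t)$ with weights $\alpha$ and $1-\alpha$. If $N\ge2$, use a jointly controlled lottery \citep{AM}: each firm also names a number in $[0,1)$, and the first mechanism is run exactly when the fractional part of the sum is below $\alpha$. When the numbers are independent and uniform, no single firm can affect the lottery. In both cases the original strategies remain optimal, and payoffs are averaged.

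Let $k\in K$ be Pareto efficient. Then $K$ is disjoint from the open convex set of profiles that exceed $k$ strictly in every coordinate and at every type. By the Hahn--Banach separation theorem, some nonzero positive linear functional is maximized over $K$ at $k$. By the Riesz representation theorem, it has the form $\lambda\Sigma+\sum_i\int\Pi_i\,d\Lambda_i$, with $\lambda\ge0$ and finite measures $\Lambda_i$. Paying firm $i$ one more unit whatever it does, and adding a new opt-out, gives another equilibrium. Hence $\Lambda_i(\tu_i)\le\lambda$ for all $i$. It follows that $\lambda>0$, and we may take $\lambda=1$.

Section \ref{sec:proof} now applies with real prices, subject to one convention. The price $p_i$ may equal $-\infty$, but only at $\tl_i$ and only if that type has probability zero. Let a firm posting $-\infty$ enter alone and serve everyone for the total revenue $T_i(-\infty)$, with the lowest index chosen if several firms do so. Then $\hat q_i(-\infty)=1+\kappa_i$ is the largest possible quantity, so $\hat q_i$ remains nonincreasing. The verification of equilibrium in Lemma \ref{lem:pc} and the comparison of welfare are unchanged.\hfill$\square$

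\end{document}
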